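\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Seshadri curves on abelian surfaces\\ and vectors of square $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schmidt proved that the Seshadri constant and the submaximal Seshadri curves of a nef line bundle on a complex abelian surface can be computed from the intersection matrix of the N\'eron--Severi group. We give a short, self-contained proof. For ample $L$, the Seshadri constant is either $\sqrt{L^2}$ or the minimum of $L\cdot M/m$ over an explicit finite set of solutions of $M^2=m^2-1$. The main point is that every solution attaining this minimum comes from an irreducible curve, so that no irreducibility test is needed.
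\end{abstract}

\section*{Introduction}

Let $L$ be a nef line bundle on an abelian surface $A$. Its \emph{Seshadri constant} is
\[
\eps(L)=\inf\Big\{\frac{L\cdot C}{\mult_0C}\ \Big|\ C\subset A\text{ an irreducible curve through }0\Big\},
\]
and it satisfies $0\le\eps(L)\le\sqrt{L^2}$ (see \cite[Sect.~5.1]{Laz}). An irreducible curve through $0$ is a \emph{Seshadri curve} of $L$ if it attains the infimum, and it is \emph{submaximal} for $L$ if its quotient is less than $\sqrt{L^2}$.

Bauer and Szemberg \cite{BSz} bounded $\eps(L)$ by means of Pell's equation, and Bauer \cite{B99} determined it in Picard number one. Bauer and Schmidt \cite{BS} found an algorithm for principally polarized surfaces with real multiplication. The general case is the main theorem of \cite{Sch}.

\begin{introtheorem}[Schmidt]\label{thm:algorithm}
The Seshadri constant and all submaximal Seshadri curves of a nef line bundle $L$ on an abelian surface $A$ can be computed by an algorithm.
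\end{introtheorem}

As in \cite{Sch}, the data are numerical. The input is the intersection matrix of a basis of $\NS(A)$ together with the coordinates of $L$. For each curve, the output is its class and its multiplicity at $0$, and these determine it uniquely. We obtain the algorithm from the following explicit statement.

\begin{introtheorem}\label{thm:formula}
Let $L$ be an ample line bundle on $A$ and $d=L^2$. Put $b=\sqrt d$ if $d$ is a square, and otherwise let $(b,k)$ be the smallest solution of $b^2-dk^2=1$ in positive integers. Then
\[
\cR(L)=\big\{(M,m)\in\NS(A)\times\Z\ \big|\ M^2=m^2-1,\ \ 1\le m\le b,\ \ 0<L\cdot M<m\sqrt d\,\big\}
\]
is a finite set. If it is empty, then $\eps(L)=\sqrt d$. Otherwise
\[
\eps(L)=\min_{(M,m)\in\cR(L)}\frac{L\cdot M}{m}\,,
\]
and the pairs attaining the minimum correspond bijectively to the Seshadri curves of $L$. The curve corresponding to $(M,m)$ has class $2M$ and multiplicity $2m$ at $0$ if $M\in2\NS(A)$, and it has class $M$ and multiplicity $m$ if $M\notin2\NS(A)$.
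\end{introtheorem}

The proof in \cite{Sch} uses separate algorithms for elliptic and for ample curves. To make the search for ample curves finite, it constructs a cone on which all Seshadri curves of $L$ are submaximal, and compares the volume of its cross-section with the volumes of ellipsoids attached to Pell equations. To decide which candidates are curves, it runs the algorithm again for each of them, and applies a criterion that rests on the local structure of the Seshadri function.

Two observations replace these steps. Both concern the pairs $(M,m)$ with $M^2=m^2-1$, which are the vectors of square $-1$ in a hyperbolic lattice. First, the pairs that compute $\eps(L)<\sqrt d$ lie in a negative definite sublattice. They are therefore mutually orthogonal, and this forces each of them to come from an irreducible curve (Sect.~\ref{sec:curves}). Second, the Hodge index inequality bounds $m$ directly (Sect.~\ref{sec:algorithm}). Elliptic curves are the case $m=1$ and need no separate treatment.

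The geometric input, in Sect.~\ref{sec:roots}, is in substance known, and we prove it in full. Prop.~\ref{prop:effective} is a variant of the existence of Pell divisors \cite[Thm.~A.1]{BSz}. The passage from a submaximal curve to a $(-2)$-curve on the Kummer surface comes from \cite[proof of Thm.~6.1]{B99}. The resulting alternative $C^2-(\mult_0C)^2\in\{-1,-4\}$, with divisibility by two in the second case, is \cite[Prop.~1.3]{BS}, which builds on \cite{BGS}. Our proof of Prop.~\ref{prop:negative} follows theirs. In Picard number one, the parity condition separating the two cases appears in work of Roulleau and Sarti \cite{RS}. The two observations also have precursors in \cite{BS}. Prop.~1.4 there deduces from negative definiteness that the proper transforms of two submaximal curves are disjoint; we apply this idea to a class that is not yet known to be a curve. The bound $m\le b$ occurs in the proof of Prop.~1.3 there, for curves proportional to $L$.

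Apart from the bound $\eps(L)\le\sqrt{L^2}$, we use only basic surface theory, the Appell--Humbert theorem, the Kummer construction and the solvability of Pell's equation. The ground field is $\CC$.

\section{Roots and submaximal curves}\label{sec:roots}

\subsection{Classes on the Kummer surface}

Let $\iota$ be the involution $x\mapsto-x$ of $A$. It acts trivially on $\NS(A)$. Let $\sigma:Y\to A$ be the blow-up of its fixed locus $A[2]\cong\F_2^4$, with exceptional curves $E_x$ for $x\in A[2]$. The quotient $K=Y/\iota$ is a K3 surface, and $q:Y\to K$ is a double cover ramified along the curves $E_x$. We need to know which classes on $Y$ come from $K$.

Write $A=V/\Gamma$. A class $M\in\NS(A)$ is a hermitian form $H$ on $V$ such that $\Imag H$ is integral on $\Gamma$, and $M^2$ is, up to sign, twice the Pfaffian of $\Imag H$ on $\Gamma$ (see \cite[Chapt.~2 and~3]{BL}). The formula
\[
e_M(\tfrac\lambda2,\tfrac\mu2)=\Imag H(\lambda,\mu)\bmod 2\qquad(\lambda,\mu\in\Gamma)
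\]
defines an alternating form on $A[2]$. It is zero if and only if $M\in2\NS(A)$, and it is degenerate if and only if $4$ divides $M^2$. We call $f:A[2]\to\F_2$ a \emph{parity function} of $M$ if
\begin{equation}\label{eq:parity}
f(x+y)+f(x)+f(y)+f(0)=e_M(x,y)\qquad\text{for all }x,y\in A[2].
\end{equation}
The next two lemmas are classical (cf.~\cite[Sect.~4.6 and 4.7]{BL} and \cite{B94}).

\begin{lemma}\label{lem:descent}
Let $M\in\NS(A)$ and $m_x\in\Z$ for $x\in A[2]$. The class $\sigma^*M-\sum m_xE_x$ lies in $q^*\NS(K)$ if and only if $x\mapsto m_x\bmod2$ is a parity function of $M$.
\end{lemma}

\begin{proof}
By the Appell--Humbert theorem, the line bundles $\mathcal M$ of class $M$ are given by the factors of automorphy
\[
a(\lambda,z)=\chi(\lambda)\exp\big(\pi H(z,\lambda)+\tfrac\pi2H(\lambda,\lambda)\big),
\]
where $\chi:\Gamma\to U(1)$ satisfies $\chi(\lambda+\mu)=\chi(\lambda)\chi(\mu)(-1)^{\Imag H(\lambda,\mu)}$. Pulling back by $\iota$ inverts $\chi$. So $\iota$ lifts to an involution of $\mathcal M$ exactly when $\chi$ has values in $\{\pm1\}$, and the lifts are then induced by $(z,t)\mapsto(-z,\pm t)$ on $V\times\CC$. Since $a(\lambda,-\lambda/2)=\chi(\lambda)$, they act on the fibre over $\lambda/2$ by $\pm\chi(\lambda)$. The sign functions on $A[2]$ that arise in this way are precisely the functions $(-1)^f$, with $f$ a parity function of $M$.

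Lifts to $\mathcal M$ correspond to lifts to $\sigma^*\mathcal M(-\sum m_xE_x)$. As $\iota$ acts by $-1$ on the normal bundle of $E_x$, the corresponding lift acts over $E_x$ by $(-1)^{f(x)+m_x}$. The lemma follows, because a line bundle on $Y$ is a pull-back from $K$ if and only if it has a lift of $\iota$ that is the identity over the ramification curves.
\end{proof}

\begin{lemma}\label{lem:four}
Let $M\in\NS(A)$.
\begin{itemize}
\item[\rm(i)] The support of a non-zero parity function of $M$ has at least four points. If $M\in2\NS(A)$, then it has at least eight.
\item[\rm(ii)] If $M\notin2\NS(A)$ and $4$ divides $M^2$, then $M$ has a parity function whose support consists of $0$ and three other points.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The support of a non-zero affine function on $\F_2^4$ has at least eight points. This settles the case $e_M=0$. In general, the functions $x\mapsto f(x+y)+f(x)$ are affine by \eqref{eq:parity}. If $f$ is supported on at most three points, then they are supported on at most six, so they all vanish. Then $f$ is constant, hence zero.

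(ii) The form $e_M$ is non-zero and degenerate, so $e_M(x,y)=x_1y_2+x_2y_1$ in suitable coordinates. Take $f(x)=(1+x_1)(1+x_2)$.
\end{proof}

\subsection{Roots}

We equip $\Lambda=\NS(A)\oplus\Z$ with the integral form
\[
(M,m)\cdot(M',m')=M\cdot M'-mm'.
\]
By the Hodge index theorem it has signature $(1,\rho)$, where $\rho$ is the Picard number of $A$. For an effective divisor $D$ we put $v(D)=(D,\mult_0D)\in\Lambda$. The map $v$ is additive, and the local intersection number at $0$ gives
\begin{equation}\label{eq:bezout}
v(C)\cdot v(D)\ge0\qquad\text{if $C$ is an irreducible curve that is not a component of $D$.}
\end{equation}

\begin{definition}
A \emph{root} is a vector $r=(M,m)\in\Lambda$ with $r^2=-1$, $m>0$ and $L\cdot M>0$ for an ample class $L$. Its \emph{weight} $w(r)$ is $2$ if $M\in2\NS(A)$, and $1$ otherwise.
\end{definition}

Since $M^2=m^2-1\ge0$, the choice of $L$ does not matter. We now show that roots give effective divisors, and that submaximal curves give roots.

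\begin{proposition}\label{prop:effective}
For every root $(M,m)$ of weight $w$ there is an effective divisor $D$ of class $wM$ with $\mult_0D\ge wm$.
\end{proposition}

\begin{proof}
If $w=2$, put $G=\sigma^*(2M)-2mE_0$. Suppose that $w=1$. As $M^2=m^2-1$ is even, $m$ is odd and $4$ divides $M^2$. Let $\{0,x,y,z\}$ be the support provided by Lemma~\ref{lem:four}\,(ii), and put $G=\sigma^*M-mE_0-E_x-E_y-E_z$.

In both cases $G^2=-4$, and $G=q^*F$ for some $F\in\NS(K)$ by Lemma~\ref{lem:descent}. Then $F^2=-2$, so Riemann--Roch on $K$ gives $h^0(F)+h^0(-F)\ge1$. For ample $L$ we have $\sigma^*L\cdot G>0$, so $-F$ is not effective. Hence $G$ is the class of an effective divisor. We write this divisor as $\sigma^*D-\sum m_xE_x$, where $D$ is its push-forward to $A$. Then $D$ is effective of class $wM$, and $\mult_0D\ge m_0=wm$.
\end{proof}

\begin{proposition}\label{prop:negative}
If an irreducible curve $C$ is submaximal for an ample class $L$, then $v(C)=w(r)\,r$ for a unique root $r$.
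\end{proposition}

\begin{proof}
A ray contains at most one vector of square $-1$, so only existence has to be shown. Put $m_x=\mult_xC$ for $x\in A[2]$. The Hodge index inequality gives $C^2\le(L\cdot C)^2/L^2<m_0^2$, that is, $v(C)^2<0$. Since $v(\iota C)=v(C)$, it follows from \eqref{eq:bezout} that $\iota C=C$. The proper transform $\sigma^*C-\sum m_xE_x$ is therefore the pull-back of an irreducible curve on $K$. That curve has negative square, hence square $-2$ by adjunction. Thus
\begin{equation}\label{eq:four}
(m_0^2-C^2)+\sum_{x\ne0}m_x^2=4,\qquad\text{where } m_0^2-C^2\ge1.
\end{equation}
By Lemma~\ref{lem:descent}, $f(x)=m_x\bmod2$ is a parity function of $C$.

Suppose that $f\ne0$. By \eqref{eq:four}, its support contains at most three points other than $0$. Lemma~\ref{lem:four}\,(i) shows that it contains exactly three, and that $C\notin2\NS(A)$. Hence $m_0^2-C^2=1$, and $v(C)$ is a root of weight $1$.

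Suppose that $f=0$. Then all $m_x$ are even, so $m_0^2-C^2=4$ by \eqref{eq:four}. Moreover $e_C=0$, so $C\in2\NS(A)$. Hence $v(C)=2r$ for a root $r$. If $r$ had weight $1$, then Prop.~\ref{prop:effective} would give an effective divisor $D$ of class $\frac12C$ with $v(C)\cdot v(D)\le\frac12v(C)^2<0$. By \eqref{eq:bezout}, $D$ would contain $C$, although $L\cdot D<L\cdot C$. So $r$ has weight $2$.
\end{proof}

\section{Finding Seshadri curves via roots}\label{sec:curves}

In general the divisor attached to a root is reducible. The key step is that this never happens for a root that computes a Seshadri constant $\eps(L)<\sqrt{L^2}$.

\begin{proposition}\label{prop:main}
Let $L$ be an ample class and $\eps=\eps(L)$.
\begin{itemize}
\item[\rm(i)] The number $\eps$ is the infimum of $\sqrt{L^2}$ and the quotients $L\cdot M/m$ of all roots $(M,m)$.
\item[\rm(ii)] If $\eps<\sqrt{L^2}$, then the relation $v(C)=w(r)\,r$ is a bijection between the Seshadri curves $C$ of $L$ and the roots $r=(M,m)$ with $L\cdot M/m=\eps$.
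\end{itemize}
\end{proposition}

\begin{proof}
Put $N=(L,\eps)\in\Lambda\otimes\R$. By the definition of $\eps$, every irreducible curve $C$ satisfies $N\cdot v(C)\ge0$, with equality exactly for the Seshadri curves. If $r=(M,m)$ is a root and $D$ is a divisor as in Prop.~\ref{prop:effective}, then
\begin{equation}\label{eq:chain}
0\le N\cdot v(D)\le w(r)\,N\cdot r=w(r)\,(L\cdot M-\eps m).
\end{equation}

(i) We have $\eps\le\sqrt{L^2}$, and by \eqref{eq:chain} every root has quotient at least $\eps$. Conversely, by Prop.~\ref{prop:negative}, the quotient of an irreducible curve through $0$ is either at least $\sqrt{L^2}$ or equal to the quotient of a root.

(ii) The roots with quotient $\eps$ are the roots in $N^\perp$. This space is negative definite, because $N^2=L^2-\eps^2>0$. By Prop.~\ref{prop:negative}, each Seshadri curve determines a root in $N^\perp$, and by \eqref{eq:bezout}, different curves determine different roots.

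Now let $r$ be any root in $N^\perp$, and let $D$ be as above. Then equality holds throughout \eqref{eq:chain}. So every component of $D$ is a Seshadri curve, and $v(D)=w(r)\,r$ because $\eps=L\cdot M/m>0$. As $r\cdot v(D)\ne0$, some component $C$ of $D$ has $r\cdot v(C)\ne0$. Let $r'\in N^\perp$ be the root determined by $C$. Then $r\cdot r'$ is a non-zero integer, so
\[
(r\cdot r')^2\ge1=r^2\,r'^2.
\]
The Cauchy--Schwarz inequality in $N^\perp$ forces $r'=\pm r$. Both vectors have positive last coordinate, so $r'=r$. Thus $r$ comes from the Seshadri curve $C$.
\end{proof}

\begin{remark}
So far we have not used that $L$ is integral. Prop.~\ref{prop:main}\,(i) therefore describes the Seshadri function on the whole real ample cone, and it shows again that this function depends only on the intersection matrix \cite[Cor.~2]{Sch}.
\end{remark}

\section{Computation of Seshadri constants and Seshadri curves}\label{sec:algorithm}

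It remains to reduce to finitely many roots. Let $L$ be an ample line bundle, and let $d$, $b$, $k$ and $\cR(L)$ be as in Thm.~\ref{thm:formula}. So $\cR(L)$ consists of the roots with $m\le b$ and with quotient less than $\sqrt d$.

\begin{lemma}\label{lem:finite}
\begin{itemize}
\item[\rm(i)] If a root outside $\cR(L)$ has quotient less than $\sqrt d$, then some root in $\cR(L)$ has a strictly smaller quotient.
\item[\rm(ii)] The set $\cR(L)$ is finite and can be listed effectively.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Such a root $(M,m)$ has $m>b$, and the Hodge index inequality reads
\[
d\,(m^2-1)\le(L\cdot M)^2.
\]
If $d=b^2$, then $0<L\cdot M\le bm-1$ by integrality. This gives $2bm\le b^2+1$, which contradicts $m>b$. So $d$ is not a square. Then $(kL,b)$ lies in $\cR(L)$, and
\[
\Big(\frac{L\cdot kL}{b}\Big)^2=d\Big(1-\frac1{b^2}\Big)<d\Big(1-\frac1{m^2}\Big)\le\Big(\frac{L\cdot M}{m}\Big)^2.
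\]

(ii) The rational quadratic form $Q(M)=\frac2d(L\cdot M)^2-M^2$ arises from the intersection form by changing the sign on $L^\perp$, so it is positive definite. For $(M,m)\in\cR(L)$ we have $Q(M)<2m^2-(m^2-1)\le b^2+1$. Let $B$ be the matrix of $Q$ in the given basis of $\NS(A)$. By the Cauchy--Schwarz inequality, the coordinates $a_i\in\Z$ of $M$ satisfy
\begin{equation}\label{eq:box}
a_i^2\le(B^{-1})_{ii}\,(b^2+1).
\end{equation}
It suffices to test the finitely many pairs $(M,m)$ with \eqref{eq:box} and $1\le m\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemma~\ref{lem:finite}, the infimum in Prop.~\ref{prop:main}\,(i) is unchanged if we admit only roots from the finite set $\cR(L)$. This gives the value of $\eps(L)$. If $\cR(L)$ is non-empty, then $\eps(L)<\sqrt d$, and by Lemma~\ref{lem:finite}\,(i) every root with quotient $\eps(L)$ lies in $\cR(L)$. The statement on curves is then Prop.~\ref{prop:main}\,(ii).
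\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Let $L$ be nef and $d=L^2$. If $d=0$, then $\eps(L)=0$ and no curve is submaximal. If $d>0$, then $L$ is ample: every curve on $A$ has $C^2\ge0$, hence $L\cdot C>0$ by the Hodge index theorem, and the Nakai--Moishezon criterion applies. In this case we proceed as follows.
\begin{enumerate}
\item Compute $b$, by solving Pell's equation if $d$ is not a square.
\item List $\cR(L)$, using \eqref{eq:box}.
\item If $\cR(L)$ is empty, return $\sqrt d$ and no curves. Otherwise return the least quotient $L\cdot M/m$, together with the vector $w(r)\,r$ for each $r\in\cR(L)$ that attains it.
\end{enumerate}
All steps are finite computations with rational numbers, and the output is correct by Thm.~\ref{thm:formula}.
\end{proof}

\begin{example}
Both weights can occur on one surface. Suppose that $\NS(A)$ has a basis $D_0,D_1$ with $D_0$ ample and with intersection matrix $\left(\begin{smallmatrix}4&5\\5&0\end{smallmatrix}\right)$, one of the cases plotted in \cite{Sch}. The classes $L_1=D_0+2D_1$ and $L_2=3D_0-D_1$ are ample, with squares $24$ and $6$. For both we have $b=5$, so only $m=1,3,5$ have to be considered.

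For $m=1$, the class $M$ is a positive multiple of $D_1$ or of $5D_0-2D_1$, and $L_i\cdot M\ge5>\sqrt{L_i^2}$. For $m=3$, the equation $M^2=8$ has no solution modulo $5$. For $m=5$, the inequalities $24L_i^2\le(L_i\cdot M)^2<25L_i^2$ force equality on the left, so $M$ is proportional to $L_i$. Hence $\cR(L_1)=\{(L_1,5)\}$ and $\cR(L_2)=\{(2L_2,5)\}$.

Thus $\eps(L_1)=\frac{24}5$, and the only Seshadri curve of $L_1$ has class $L_1$ and multiplicity $5$. Likewise $\eps(L_2)=\frac{12}5$, and the only Seshadri curve of $L_2$ has class $4L_2$ and multiplicity $10$.
\end{example}

\end{document}
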